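\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathcal L}}
\newcommand\EE{{\mathcal E}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\lcm{\operatorname{lcm}}

\begin{document}

\title[Semigroups of polynomial curves]
{Degree semigroups of polynomial curves\\ in the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Sathaye and Stenerson that $\langle 6,22,17\rangle$ is not the degree semigroup of a plane polynomial curve. We also show that, in each embedding dimension greater than two, almost no planar semigroup comes from such a curve. The proofs use the monodromy decomposition of $\C[t]$, an estimate for Wronskians and an adjoint polynomial attached to its case of equality.
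\end{abstract}

\maketitle

\setcounter{tocdepth}1
\tableofcontents

\section{Introduction}

The pole orders of the regular functions on an affine plane curve with one place at infinity form a numerical semigroup. Such semigroups are called planar, and they are exactly those generated by $\delta$-sequences (\cite{AM,SS}). Abhyankar asked whether each of them already occurs for a polynomial curve; that is, as the set of degrees of a subalgebra $\C[x,y]\subset\C[t]$ (see \cite{Sa}). Our purpose is to show that the answer is almost always negative, and to settle the test case $\langle6,22,17\rangle$ proposed by Sathaye and Stenerson. Both results are obtained in \S6.

We work over $\C$. Since a polynomial curve involves finitely many coefficients, the statements about semigroups hold over any algebraically closed field of characteristic zero.

The basic step concerns the $\delta$-sequences themselves. To a sequence $\delta$ with first term $m$ we attach a rational number $\mu(\delta)$, which is a weighted mean of its characteristic exponents. Theorem \ref{thm:char} then gives:
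$$\left\{\begin{aligned}
\mu(\delta)&\ge m^3 &&\implies\ \delta\text{ comes from a polynomial curve,}\\
\mu(\delta)&\le -m^2/2 &&\implies\ \delta\text{ comes from no polynomial curve.}
\end{aligned}\right.$$
For fixed $m$ this leaves undecided only a band of bounded width.

A semigroup may be generated by several $\delta$-sequences, and all of them have to be excluded. We do this for $\langle 6,2b,b+6\rangle$, where $b\ge11$ is any prime (Theorem \ref{thm:SS}), and for all but a vanishing proportion of the planar semigroups of any given embedding dimension at least three, counted by genus (Theorem \ref{thm:density}).

The conjecture on $\langle6,22,17\rangle$ was stated in \cite{SS}. Fujimoto, Suzuki and Yokoyama (\cite{FSY}) gave the first negative answer to Abhyankar's question, by a Gr\"obner basis computation for a different semigroup, $\langle6,21,4\rangle$. We know of no earlier proof of the conjecture, nor of a density statement. Bounds of another kind for the singularities of polynomial curves come from the Bogomolov--Miyaoka--Yau inequality (\cite{BZ}). The use of Wronskians and of Fuchs' relation to limit orders of approximation is classical (\cite{Ko,BB}), and our description of the monodromy rests on a theorem of Pakovich and Muzychuk (\cite{PM}).

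The contents are arranged in the following way. In \S2 we recall the facts we need on $\delta$-sequences and approximate roots. In \S3 the ring $\C[t]$ is decomposed under the monodromy of $x$. The Wronskian estimate and the adjoint polynomial are the subject of \S4. The criterion above is proved in \S5, together with an inequality involving any two approximate roots. Finally, \S6 deals with semigroups.

\section{Planar Semigroups and Approximate Roots}

\subsection{Telescopic sequences and $\delta$-sequences}

Given positive integers $\delta=(\delta_0,\dots,\delta_h)$, with $h\ge1$, we write:
$$d_i=\gcd(\delta_0,\dots,\delta_{i-1}),\qquad n_i=d_i/d_{i+1},\qquad r_i=n_i\delta_i .$$
In particular $r_1=\lcm(\delta_0,\delta_1)$.

\begin{defn}
The sequence is {\bf telescopic} if $d_{h+1}=1$, and if $n_i\ge2$ and $r_i\in\langle\delta_0,\dots,\delta_{i-1}\rangle$ for $1\le i\le h$. It is a {\bf $\delta$-sequence} if moreover $\delta_0<\delta_1$ and $\delta_{i+1}<r_i$ for $1\le i<h$. Its {\bf characteristic exponents} $e_1>\dots>e_h$ are then defined by:
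\begin{equation}\label{eq:e}
e_1=\delta_1,\qquad e_i-e_{i+1}=r_i-\delta_{i+1}.
\end{equation}
\end{defn}

By induction $e_i\equiv\delta_i \pmod{d_i}$, so that $d_{i+1}=\gcd(d_i,e_i)$. Thus $\delta$ is determined by $\delta_0$ and the $e_i$. Note that the exponents may be negative. Leaving aside the trivial semigroup $\mathbb N$, a semigroup is {\bf planar} when it is generated by a $\delta$-sequence.

Each element of the semigroup $S$ generated by a telescopic sequence is uniquely of the form $\sum a_i\delta_i$, with $a_0\ge0$ and $0\le a_i<n_i$ for $i\ge1$ (see \cite{RG}). If $g$ is the genus of $S$ (its number of gaps), the largest gap is $2g-1$, and:
\begin{equation}\label{eq:hilb}
\sum_{k\in S}T^k=\frac{\prod_{i\ge1}(1-T^{r_i})}{\prod_{i\ge0}(1-T^{\delta_i})},
\qquad 2g-1=\sum_{i\ge1}(n_i-1)\delta_i-\delta_0 .
\end{equation}

\subsection{Redundant generators}

A $\delta$-sequence need not generate its semigroup $S$ minimally. However, the minimal generators of a semigroup generated by a telescopic sequence can always be arranged in a telescopic sequence $(\gamma_0,\dots,\gamma_p)$ (\cite{Sh}). We may assume $\gamma_0<\gamma_1$. The number $p+1$ is the embedding dimension of $S$. Let $R_1,\dots,R_p$ denote the numbers $r_i$ of the sequence $\gamma$.

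\begin{lem}\label{lem:chains}
The terms of any $\delta$-sequence generating $S$ can be distributed into $p+1$ disjoint chains with the following properties:
\begin{enumerate}
\item the chains begin at $\gamma_0,\dots,\gamma_p$ respectively;
\item if $\delta_j$ follows $\delta_i$ in a chain, then $\delta_j=r_i$ and $j<i$;
\item $\delta_0$ and $\delta_1$ are the last terms of two different chains, and $r_1$ is one of the $R_l$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\delta_i$ are distinct, and they include the $\gamma_l$. Call the remaining ones redundant. Comparing the two expressions \eqref{eq:hilb} for the series of $S$, we see that the multiset $\{r_1,\dots,r_h\}$ is the union of the redundant terms and of $R_1,\dots,R_p$. Fix such a matching, and let $\delta_j$ follow $\delta_i$ when it is matched with $r_i$.

In that case $j<i$, because $d_i$ divides $r_i$ and divides no $\delta_j$ with $j\ge i$. Each redundant term has exactly one predecessor, and the $\gamma_l$ have none. This gives the chains. Since $r_1>\delta_0$, the number $r_1$ is matched with some $R_l$, and (3) follows.
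\end{proof}

\subsection{Polynomial curves}

Let $x\in\C[t]$ be monic of degree $m\ge2$, and let $s=x^{1/m}=t+\cdots$. We embed $\C(t)$ in the field:
$$V=\C((t^{-1}))=\C((s^{-1})).$$
The degree of an element of $V$ is its largest exponent, in $t$ or equivalently in $s$, and $\deg0=-\infty$.

\begin{defn}
A numerical semigroup is {\bf polynomial} if it is the set of degrees of the non-zero elements of a subalgebra $\C[x,y]\subset\C[t]$.
\end{defn}

The degrees then have greatest common divisor one, so that $\C(x,y)=\C(t)$ by L\"uroth's theorem. If the degree of one generator divides that of the other, we can lower the latter by subtracting a scalar multiple of a power of the former. Hence, when the semigroup is not $\mathbb N$, we may assume that $x$ is monic of degree $m\ge2$, that $\deg y>m$, and that $m\nmid\deg y$. Such a pair will be called {\bf normalized}.

For a normalized pair write $y=\sum c_ks^k$. Starting with $d_1=m$, put:
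\begin{equation}\label{eq:puiseux}
e_i=\max\{k\,\vert\, c_k\ne0,\ d_i\nmid k\},\qquad d_{i+1}=\gcd(d_i,e_i),
\end{equation}
until $d_{h+1}=1$. Let $\delta$ be defined by $\delta_0=m$ and \eqref{eq:e}.

\begin{thm}[Abhyankar--Moh \cite{AM,Ab}]\label{thm:AM}
The sequence $\delta$ is a $\delta$-sequence, and it generates the semigroup of degrees of $\C[x,y]$. For $1\le j\le h$ let $G_j\in\C[X,Y]$ be the $d_j$-th approximate root of the equation of the curve. Then $\deg G_j(x,y)=\delta_j$, and:
$$G_j(x,Y)=\prod_\nu(Y-\eta_\nu),\qquad \eta_\nu\in V,$$
where $\deg(y-\eta_\nu)$ is equal to $e_j$ for exactly one $\nu$, and is greater than $e_j$ for the others.
\end{thm}

A $\delta$-sequence obtained from a normalized pair will also be called {\bf polynomial}.

\section{Monodromy Decomposition of $\C[t]$}

\subsection{Blocks}

Fix $x$ as above and put $U=\C[t]$. We have:
$$V=\bigoplus_{j\in\Z/m}V_j,\qquad V_j=s^j\,\C((x^{-1})),$$
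and we denote by $y_j$ the component of $y\in V$ in $V_j$. Let $\omega$ be a primitive $m$-th root of unity. The conjugates of $y\in\C(t)$ over $\C(x)$ are the series $y(\omega^\nu s)=\sum_j\omega^{j\nu}y_j$. Hence the trace from $\C(t)$ to $\C(x)$ satisfies:
\begin{equation}\label{eq:trace}
\tr y=m\,y_0,\qquad \tr(yz)=m\sum_jy_jz_{-j}.
\end{equation}

Let $\Omega\subset V$ be the Galois closure of $\C(t)/\C(x)$. Its group $G$ permutes the $m$ conjugates of $t$, and contains the $m$-cycle $s\mapsto\omega s$. The eigenvectors of this cycle in $\C^m$ are $\varepsilon_j=(\omega^{j\nu})_\nu$, and they have distinct eigenvalues. There is therefore a unique partition of $\Z/m$ into subsets $J$ such that the spaces $C_J=\langle\varepsilon_j\rangle_{j\in J}$ are the irreducible $G$-submodules of $\C^m$. We call these subsets the {\bf blocks} of $x$. One of them is $\{0\}$. Write:
$$y_J=\sum_{j\in J}y_j,\qquad U_J=U\cap\bigoplus_{j\in J}V_j .$$

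\begin{lem}\label{lem:blocks}
If $y\in U$, then $y_J\in U$ for every block $J$. If $0\ne y\in U_J$, then $y_j\ne0$ for all $j\in J$, and these components span a $G$-submodule of $\Omega$ dual to $C_J$.
\end{lem}

\begin{proof}
The vector of conjugates of $y$ is $Y=\sum y_j\varepsilon_j\in\Omega^m$, and the Galois action on its entries permutes its coordinates. The projection onto $C_J$ has constant coefficients and commutes with $G$, so the projected vector has the same property. Its coordinate of index $\nu=0$, which is $y_J$, thus belongs to $\C(t)$. Being a linear combination of conjugates of $y$, it is integral over $\C[x]$, and so lies in $U$.

Now let $0\ne y\in U_J$. The map $\lambda\mapsto\lambda(Y)$ from $C_J^*$ to $\Omega$ is non-zero and equivariant. It is injective because $C_J$ is irreducible.
\end{proof}

\subsection{Classes}

Let $\LL(x)$ be the set of degrees of the polynomials $w$ such that $x\in\C[w]$. It is a set of divisors of $m$ containing $1$ and $m$. Its elements are the numbers $a$ for which the $\varepsilon_j$ with $a\mid j$ span a $G$-submodule; in particular it is closed under least common multiples.

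For such a set $\LL$, two residues modulo $m$ are said to lie in the same {\bf $\LL$-class} if the largest element of $\LL$ dividing them is the same. In terms of the vectors $\varepsilon_j$, the description of the rational submodules given in \cite{PM} reads as follows.

\begin{thm}[Pakovich--Muzychuk]\label{thm:PM}
The complexifications of the irreducible $G$-submodules of ${\mathbb Q}^m$ are the spaces $\langle\varepsilon_j\rangle_{j\in K}$, where $K$ runs over the $\LL(x)$-classes.
\end{thm}

The complex constituents of an irreducible rational representation are Galois conjugate. Thus, if $J$ is a block contained in the class $K$, then $K$ is the union of the blocks $uJ$ with $u\in(\Z/m)^*$. Consequently, {\it a function of $\gcd(j,m)$ has the same mean over $J$ as over $K$}.

\begin{lem}\label{lem:half}
Let $d\mid m$. If a block contains a residue not divisible by $d$, then at most half of its elements are divisible by $d$.
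\end{lem}

\begin{proof}
It is enough to prove this for the corresponding class $K$. It consists of the residues $aj'$, for a fixed $a\in\LL(x)$, where $j'\in\Z/(m/a)$ is divisible by none of certain divisors of $m/a$. Since $d\nmid a$, some prime $\ell$ occurs in $d$ to a higher power than in $a$. Then $d\mid aj'$ implies $\ell\mid j'$.

Write $\Z/(m/a)=\Z/\ell^k\times\Z/m'$ with $\ell\nmid m'$, and fix the second coordinate of $j'$. If one such element gives a member of $K$, then so do all those whose first coordinate is a unit. Hence the proportion of members of $K$ with $\ell\mid j'$ is at most $1/\ell$.
\end{proof}

\section{Wronskians and the Adjoint Polynomial}

In this section derivatives are taken with respect to $x$. We shall use repeatedly that the Wronskian of $r$ Puiseux series with distinct leading exponents $\rho_1,\dots,\rho_r$ has leading exponent $\sum\rho_i-r(r-1)/2$. This holds at a finite point and at infinity.

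\begin{thm}\label{thm:wronskian}
Let $J\ne\{0\}$ be a block with $r$ elements, and let $0\ne y\in U_J$. Then:
\begin{equation}\label{eq:w1}
\frac1r\sum_{j\in J}\deg y_j\ \ge\ -\frac{m(r-1)}2\ >\ -\frac{m^2}2 .
\end{equation}
If $J$ consists of all the non-zero residues, then:
\begin{equation}\label{eq:w2}
\sum_{j\in J}\deg y_j\ \ge\ -\frac{m(m-1)(m-3)}2 .
\end{equation}
\end{thm}

\begin{proof}
Let $M\subset\Omega$ be the span of the $y_j'$, $j\in J$, and let $W$ be their Wronskian. By Lemma \ref{lem:blocks}, the numbers $\deg y_j/m$ are finite; they are distinct and are not integers. Hence $M\simeq C_J^*$, and the leading exponent of $W$ in $x$ at infinity is:
$$\frac1m\sum_{j\in J}\deg y_j-\frac{r(r+1)}2 .$$
Since $G$ acts on $W$ by a character, a power of $W$ lies in $\C(x)$. Therefore:
\begin{equation}\label{eq:fuchs}
\frac1m\sum_{j\in J}\deg y_j-\frac{r(r+1)}2=\sum_{c\in\C}\ord_cW,
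\end{equation}
where $\ord_c$ is the order in $x-c$ at any place of $\Omega$ above $c$.

Let $f_c$ be the codimension in $M$ of the invariants of the local monodromy at $c$. Suitable local monodromies, one for each finite point, generate $G$, and $M^G=0$. It follows that $\sum_cf_c\ge r$. If we add these inequalities over all the blocks other than $\{0\}$, the right hand sides give $m-1$. The left hand sides give the total ramification of $x$ at finite points, which is $m-1$ as well. So each of them is an equality:
\begin{equation}\label{eq:f}
\sum_cf_c=r .
\end{equation}

Fix $c$ and put $f=f_c$. Choose a basis of $M$ consisting of eigenvectors of the local monodromy with distinct orders at $c$. All these orders are greater than $-1$, because the elements of $M$ are derivatives of functions bounded near $c$. Exactly $r-f$ of them are integers, and their sum is at least $(r-f)(r-f-1)/2$. If $\Sigma$ is the sum of the other $f$ orders, we obtain:
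\begin{equation}\label{eq:local}
\ord_cW\ \ge\ -fr+\frac{f(f+1)}2+\Sigma .
\end{equation}
As $\Sigma\ge-f$, we have $\ord_cW\ge-fr$. Together with \eqref{eq:fuchs} and \eqref{eq:f}, this proves \eqref{eq:w1}.

If $r=m-1$, the representation $M$ is real. The fractional parts of the non-integral orders are then symmetric under $\theta\mapsto1-\theta$, whence $\Sigma\ge-f/2$ and:
\begin{equation}\label{eq:local2}
\ord_cW\ \ge\ -f\Big(r-\frac12\Big)+\frac{f(f-1)}2 .
\end{equation}
The right hand side of \eqref{eq:fuchs} is thus at least $-r(r-\frac12)$, which is \eqref{eq:w2}.
\end{proof}

\begin{cor}\label{cor:bound}
Let $y\in U$ and $d\mid m$. Assume that some exponent of $s$ in $y$ is not divisible by $d$, and let $e$ be the largest one. Then:
$$e>-\deg y-m^2 .$$
\end{cor}

\begin{proof}
Let $J$ be the block of $e$; it is not $\{0\}$, and $y_J\ne0$. We have $\deg y_j\le e$ if $d\nmid j$, and $\deg y_j\le\deg y$ for every $j$. By Lemma \ref{lem:half}, the mean of $\deg y_j$ over $J$ is at most $(e+\deg y)/2$. Now apply \eqref{eq:w1} to $y_J$.
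\end{proof}

When \eqref{eq:w2} is an equality, the differential equation satisfied by $M$ has no apparent singularities. Its classical adjoint equation then supplies a second polynomial.

\begin{thm}[Adjoint polynomial]\label{thm:adjoint}
Assume that $m\ge3$, that the non-zero residues form a single block $J$, and that $0\ne y\in U_J$ gives equality in \eqref{eq:w2}. Then there exists $w\in U$ such that $w_0=0$ and:
$$\deg w_{-j}=-\deg y_j-m(m-3)\qquad\text{for all }j\ne0 .$$
\end{thm}

\begin{pf*}{}\end{pf*}
\begin{proof}
Put $r=m-1$. Equality forces $f_c\le1$ for all $c$, and equality in \eqref{eq:local} and \eqref{eq:local2}. Hence there are exactly $r$ points with $f_c=1$, and at each of them the orders of $M$ are:
$$0,\ 1,\ \dots,\ r-2,\ -\tfrac12 .$$
At every other finite point the elements of $M$ are holomorphic and $W$ does not vanish. Let $\Delta\in\C[x]$ be the monic polynomial of degree $r$ vanishing at these $r$ points.

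Since $W\ne0$, the derivatives $y',\dots,y^{(r)}$ form a basis over $\C(x)$ of the elements of $\C(t)$ of trace zero. The trace form is non-degenerate on this space. So there is a unique $z\in\C(t)$ of trace zero such that:
$$\tr(z\,y^{(i)})=0\quad(1\le i<r),\qquad \tr(z\,y^{(r)})=\frac m\Delta .$$
By \eqref{eq:trace} and Cramer's rule:
\begin{equation}\label{eq:cramer}
z_{-j}=\pm\frac{W_j}{W\Delta},
\end{equation}
where $W_j$ is the Wronskian of the $y_k'$ with $k\ne j$. The leading exponent of $W_j/W$ in $x$ at infinity is $r-\deg y_j/m$. Hence $\deg z_{-j}=-\deg y_j$. As none of these degrees is divisible by $m$, the function $w=z^{(r-2)}$ has the required degrees.

It remains to see that $w$ is a polynomial. The span of the quotients \eqref{eq:cramer} contains all the conjugates of $z$, and it does not depend on the basis of $M$ used to form them. Its elements are holomorphic away from the zeros of $\Delta$. At a zero $c$ of $\Delta$, use the basis of eigenvectors chosen above. Omitting the vector of order $\rho$ gives a quotient which is again an eigenvector, and whose order is $r-2-\rho$. Thus $r-1$ of the quotients are holomorphic at $c$, and the last one lies in $(x-c)^{r-3/2}\,\C[[x-c]]$. After $r-2$ differentiations all of them are still bounded near $c$. So $w\in\C(t)$ has no finite pole.
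\end{proof}

\begin{exam}
For $x=t^6+t$ and $y=t$, the components of $y$ have degrees $1,-4,-9,-14,-19$. Their sum is $-45$, so that \eqref{eq:w2} is sharp. The adjoint polynomial has the same five degrees, and it is a multiple of $t$.
\end{exam}

\section{Characterization of the Polynomial $\delta$-sequences}

\subsection{The criterion}

Let $\delta$ be a $\delta$-sequence with $\delta_0=m$. Define a function on the non-zero residues modulo $m$ by:
$$E(j)=e_i\qquad\text{if }\ d_{i+1}\mid j\ \text{ and }\ d_i\nmid j .$$
It depends only on $\gcd(j,m)$. By \eqref{eq:puiseux}, a normalized pair has sequence $\delta$ exactly when:
\begin{equation}\label{eq:box}
\deg y_j\le E(j)\quad(j\ne0),\qquad \deg y_{e_i}=e_i\quad(1\le i\le h).
\end{equation}

\begin{defn}
We put:
$$\mu(\delta)=\max_{\LL}\ \min_{1\le i\le h}\ \big(\text{mean of $E$ over the $\LL$-class of $e_i$}\big),$$
where $\LL$ runs over the finitely many sets $\LL(x)$ with $\deg x=m$.
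\end{defn}

\begin{thm}\label{thm:char}
If $\delta$ is polynomial, then $\mu(\delta)>-m^2/2$. If $\mu(\delta)\ge m^3$, then $\delta$ is polynomial.
\end{thm}

\begin{proof}
Let $(x,y)$ be a normalized pair with sequence $\delta$, and let $J$ be the block of $e_i$. Then $y_J\ne0$. By \eqref{eq:w1} and \eqref{eq:box}, the mean of $E$ over $J$ exceeds $-m^2/2$. By Theorem \ref{thm:PM} this is also its mean over the $\LL(x)$-class of $e_i$. The first assertion follows.

For the second, choose $x$ such that $\LL(x)$ attains the maximum. Let $J$ be a block containing some $e_i$, let $r$ be its cardinality, and let $\bar E\ge m^3$ be the mean of $E$ over $J$.

Represent the elements of $J$ by integers $0<j<m$. The polynomials $b_j=(t^j)_J$ have degree $j$, and they form a basis of $U_J$ over $\C[x]$, as one sees by induction on the degree. Let $\EE$ be the vector bundle on the projective $x$-line given by $U_J$ on the affine part and, at infinity, by the lattice:
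$$\Big\{v\in\bigoplus_{j\in J}V_j\ \Big\vert\ \deg v_j\le E(j)\text{ for all }j\Big\}.$$
If $E$ were identically zero, the $b_j/x$ would be a basis of this lattice, and the bundle would be ${\mathcal O}(-1)^r$. Comparing the two lattices, we get $\deg\EE\ge r(\bar E/m-2)$.

Write $\EE=\bigoplus{\mathcal O}(a_\nu)$ with $a_1\ge\dots\ge a_r$. A non-zero section of $\EE(-a_1)$ is an element $v\in U_J$ with $\deg v_j\le E(j)-ma_1$. So \eqref{eq:w1} gives $a_1<\bar E/m+m/2$, and:
$$a_r\ \ge\ \deg\EE-(r-1)a_1\ \ge\ \frac{\bar E}m-2r-\frac{(r-1)m}2\ \ge\ \frac{\bar E}m-m^2\ \ge\ 0 .$$
Hence $\EE$ is generated by its sections. The fibre at infinity is a sum of lines indexed by $J$; take a section whose value has a non-zero component in each of them. For this section, $\deg v_j$ is the largest integer congruent to $j$ and not exceeding $E(j)$. In particular it is $e_i$ when $j\equiv e_i$.

Let $y$ be the sum of these sections over the blocks containing some $e_i$. It satisfies \eqref{eq:box} and $y_0=0$, so its degree is $e_1$. Its $m$ conjugates are distinct because $\gcd(m,e_1,\dots,e_h)=1$. Thus $(x,y)$ is a normalized pair with sequence $\delta$.
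\end{proof}

\begin{exam}
Let $m$ be a power of a prime $\ell$. Then $E(j)$ is non-decreasing in the $\ell$-adic valuation of $j$, and the class of $e_h$ consists of the residues of valuation below some bound. The maximum is therefore attained by $\LL=\{1,m\}$, and:
$$\mu(\delta)=\frac1{m-1}\sum_{i=1}^h\Big(\frac m{d_{i+1}}-\frac m{d_i}\Big)e_i .$$
In general, congruences intervene. For $m=6$ and $d_2=2$ one finds $\mu(\delta)=(2e_1+3e_2)/5$ if $3\mid e_2$. If $3\nmid e_2$, the set $\LL=\{1,3,6\}$ gives the larger value $\mu(\delta)=(e_1+e_2)/2$.
\end{exam}

\subsection{An inequality for two approximate roots}

If $\delta$ has redundant terms, then $\delta_0$ and $\delta_1$ may be much larger than the smallest elements of the semigroup. The next result allows us to replace them by any two terms of the sequence.

\begin{prop}\label{prop:pair}
Let $\delta$ be polynomial, let $2\le i\le h$, and let $j,k<i$ be distinct indices. Then:
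$$0<r_{i-1}-\delta_i<2\delta_k+\delta_j^2 .$$
\end{prop}

\begin{proof}
Let $(x,y)$ be a normalized pair with sequence $\delta$, and put $g_0=x$ and $g_l=G_l(x,y)$. Let $\zeta$ be a primitive $d_i$-th root of unity, and $\sigma$ the automorphism $s\mapsto\zeta s$ of $V$. It fixes $g_0$, and $\deg(\sigma y-y)=e_i$. For $1\le l<i$, Theorem \ref{thm:AM} shows that:
$$\frac{\sigma g_l}{g_l}-1=\prod_\nu\Big(1+\frac{\sigma y-y}{y-\eta_\nu}\Big)-1$$
has degree exactly $e_i-e_l$.

Let $u=g_j$, rescaled to be monic, let $v=g_k$, and put $\rho=e_i-e_{\max(j,k)}<0$. Then:
$$\sigma u/u=1+\alpha s^\rho+\cdots,\qquad \sigma v/v=1+\beta s^\rho+\cdots,$$
where the dots denote terms of lower degree, and exactly one of $\alpha,\beta$ is non-zero. The parameter $\tilde s=u^{1/\delta_j}$ satisfies:
$$\sigma\tilde s=\zeta\tilde s\,\big(1+(\alpha/\delta_j)s^\rho+\cdots\big).$$
Write $v=P(\tilde s)$, where $P$ is a Laurent series of degree $\delta_k$. From $\sigma v=P(\sigma\tilde s)$ we deduce:
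$$\frac{P(\zeta\tilde s)}{P(\tilde s)}=1+\Big(\beta-\frac{\delta_k}{\delta_j}\,\alpha\Big)s^\rho+\cdots,$$
and the coefficient in parentheses is not zero. So the largest exponent of $P$ not divisible by $d_i$ is $\delta_k+\rho$.

Since $d_i\mid\delta_j$, Corollary \ref{cor:bound} applies to $u$ and $v$ in place of $x$ and $y$. It gives $\delta_k+\rho>-\delta_k-\delta_j^2$. Finally, $r_{i-1}-\delta_i=e_{i-1}-e_i\le-\rho$.
\end{proof}

\section{The Sathaye--Stenerson Conjecture and the Density of Polynomial Semigroups}

\subsection{The conjecture}

For a prime $b\ge11$, the sequence $(6,2b,b+6)$ is a $\delta$-sequence, and it generates its semigroup minimally. The conjecture of \cite{SS} is the case $b=11$ of the following result.

\begin{thm}\label{thm:SS}
For every prime $b\ge11$, the planar semigroup $\langle6,2b,b+6\rangle$ is not polynomial.
\end{thm}

\begin{proof}
Assume that it comes from a normalized pair $(x,y)$ with sequence $\delta$. We begin by determining $\delta$. By Lemma \ref{lem:chains}, $r_1$ is $6b$ or $2(b+6)$, and $\delta_0,\delta_1$ are proper divisors of $r_1$ which are multiples of two different minimal generators. Neither $6$ nor $2b$ divides $2(b+6)$, so $r_1=6b$. Since $b+6$ does not divide $6b$ and $b$ is prime, $\delta_0=6$ and $\delta_1=2b$. Then $d_2=2$, and $\delta=(6,2b,b+6)$.

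The characteristic exponents are $e_1=2b$ and $e_2=6-3b\equiv3\pmod6$. Therefore:
\begin{equation}\label{eq:degs}
\begin{gathered}
\deg y_3=6-3b,\qquad \deg y_1\le4-3b,\qquad \deg y_5\le2-3b,\\
\deg y_2+\deg y_4\le4b-2 .
\end{gathered}
\end{equation}

Let $J$ be the block of $3$. As $6-3b<-18$, inequality \eqref{eq:w1} shows that $J$ contains $2$ or $4$. Hence neither $2$ nor $3$ belongs to $\LL(x)$, and the class of $3$ is $\{1,\dots,5\}$. Multiplication by a unit fixes the residue $3$, and so fixes $J$. Thus $J$ is the whole class.

Subtracting $y_0\in\C[x]$, we may assume that $y\in U_J$. From \eqref{eq:w2} and \eqref{eq:degs} we get:
$$-45\ \le\ \sum_{j=1}^5\deg y_j\ \le\ 10-5b .$$
This is impossible if $b>11$. If $b=11$, all these inequalities are equalities, and:
$$(\deg y_1,\dots,\deg y_5)=(-29,\,20,\,-27,\,22,\,-31).$$
Theorem \ref{thm:adjoint} now provides a polynomial $w$ with $w_0=0$ and:
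$$(\deg w_1,\dots,\deg w_5)=(13,\,-40,\,9,\,-38,\,11).$$
By \eqref{eq:trace}:
$$\tfrac16\tr(w^3)=3w_1^2w_4+6w_1w_2w_3+6w_3w_4w_5+3w_2w_5^2+w_2^3+w_4^3 .$$
The six terms have degrees $-12,-18,-18,-18,-120,-114$. So $\tr(w^3)$ is non-zero and has degree $-12$. But $w^3\in\C[t]$, and its trace is a polynomial in $x$. This contradiction proves the theorem.
\end{proof}

\subsection{Density}

Every numerical semigroup with two generators is polynomial, being the semigroup of a monomial curve. Fix now $p\ge2$. In what follows, implied constants may depend on $p$.

\begin{lem}\label{lem:lower}
For large $N$, there are $\gg N^p\log N$ planar semigroups of embedding dimension $p+1$ and genus at most $N$.
\end{lem}

\begin{proof}
Put $\epsilon=4^{-p}$. There are $\gg N\log N$ coprime pairs $2\le a<b$ with $\epsilon N/2<ab\le\epsilon N$. For each of them let $\delta_0=2^{p-1}a$ and $\delta_1=2^{p-1}b$. For $2\le i\le p$ choose successively an odd multiple $\delta_i$ of $2^{p-i}$ such that:
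$$\tfrac34\,r_{i-1}<\delta_i<r_{i-1}.$$
There are $\gg N$ choices at each step, and $n_i=2$ for $i\ge2$.

Put $F_i=\sum_{1\le j\le i}(n_j-1)\delta_j-\delta_0$. We have $F_1<r_1$. If $F_{i-1}<\frac32r_{i-1}$, then $F_{i-1}<2\delta_i=r_i$, and so $F_i<\frac32r_i$. By \eqref{eq:hilb}, every multiple of $d_i$ greater than $F_{i-1}$ lies in $\langle\delta_0,\dots,\delta_{i-1}\rangle$; this applies to $r_i$. By induction, $\delta$ is a $\delta$-sequence, and its genus is at most $r_p\le4^{p-1}ab\le N$.

The sequence is increasing and $d_i\nmid\delta_i$, so it is the ordered list of the minimal generators of its semigroup. Different choices thus give different semigroups.
\end{proof}

\begin{thm}\label{thm:density}
Let $p\ge2$. Among the planar semigroups of embedding dimension $p+1$ and genus at most $N$, the proportion of polynomial ones tends to zero as $N\to\infty$.
\end{thm}

\begin{proof}
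By Lemma \ref{lem:lower}, it suffices to show that there are $o(N^p\log N)$ polynomial ones. Describe each semigroup by a telescopic sequence $(\gamma_0,\dots,\gamma_p)$ of minimal generators, and write:
$$D_l=\gcd(\gamma_0,\dots,\gamma_{l-1}),\qquad D=D_2,$$
$$\gamma_0=Da,\qquad\gamma_1=Db,\qquad\gamma_l=D_{l+1}c_l\quad(l\ge2),$$
where $2\le a<b$. Since $ab-a-b\ge ab/6$, the genus formula \eqref{eq:hilb} gives:
$$R_1=Dab\le12N,\qquad R_l=D_lc_l\le4N\quad(l\ge2).$$
For given $D_2,\dots,D_p$ there are therefore $O(D^{-2}N^p\log N)$ sequences. For given $D$, its divisors $D_3,\dots,D_p$ can be chosen in $O(D^{1/2})$ ways. As $\sum D^{-3/2}$ converges, we may fix $D_2,\dots,D_p$.

Let $L$ be a large constant. Among the tuples $(a,b,c_2,\dots,c_p)$ with $a<b$, $ab\le12N$ and $c_l\le4N$, we discard those satisfying one of the following conditions:
\begin{enumerate}
\item $c_l<N/L$ for some $l$;
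\item some $c_l$ has a common divisor greater than $L$ with another entry;
\item $a<\log N$ or $b<a\log N$;
\item $|R_1/\kappa-\lambda\gamma_l|\le N/\sqrt{\log N}$ for some $l\ge2$ and some positive integers $\kappa,\lambda\le12L$.
\end{enumerate}
Condition (1) removes $O(L^{-1}N^p\log N)$ tuples. So does (2), because a given integer $q$ divides $c_l$ and another specified entry for $O(q^{-2}N^p\log N)$ tuples. Condition (3) holds for $O(N\log\log N)$ pairs $(a,b)$. For given $a$ and $b$, condition (4) holds for $O(L^2N/\sqrt{\log N})$ values of $c_l$. Altogether we have discarded $(O(1/L)+o(1))N^p\log N$ tuples. Since $L$ is arbitrary, it is enough to prove that, for large $N$, none of the remaining semigroups is polynomial.

For a remaining semigroup, and for $l\ge2$ and $l'\ne l$, we have:
\begin{equation}\label{eq:typical}
\gamma_l\ge N/L,\qquad \gamma_{l'}\ge\log N,\qquad \gcd(\gamma_l,\gamma_{l'})\le D^2L .
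\end{equation}
In particular $\lcm(\gamma_l,\gamma_{l'})>12N$ when $N$ is large. Moreover, as (3) fails:
\begin{equation}\label{eq:small}
b\le\frac{12N}{\log N},\qquad a^2\le\frac{12N}{\log N}.
\end{equation}

Assume that a polynomial sequence $\delta$ generates this semigroup, and consider the chains of Lemma \ref{lem:chains}. The number $r_1$ is one of the $R_l$, so it is at most $12N$. It is divisible by the two generators which begin the chains of $\delta_0$ and $\delta_1$. By the bound on least common multiples, these generators are $\gamma_0$ and $\gamma_1$, and $r_1=R_1$. It follows that $r_\nu$ divides $R_1$ whenever $\nu\ge1$ and $\delta_\nu$ belongs to one of these two chains.

Let $i\ge2$ be the least index such that $\delta_i$ belongs to neither of them. Then:
$$\delta_i=\lambda\gamma_l\quad(l\ge2),\qquad r_{i-1}=R_1/\kappa,$$
for some positive integers $\kappa$ and $\lambda$. From $\delta_i<r_{i-1}$ and \eqref{eq:typical} we get $\kappa\lambda\le12L$.

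Let $\delta_j=\alpha\gamma_0$ and $\delta_k=\beta\gamma_1$ be the terms of largest index less than $i$ in the chains of $\gamma_0$ and $\gamma_1$. Indices decrease along a chain, so $\alpha$ and $\beta$ are products of the $n_\nu$ over two disjoint sets of indices $\nu>i$. Hence $\alpha\beta$ divides $d_{i+1}$, which in turn divides $\delta_j$, $\delta_k$ and $\delta_i$. Thus $\alpha$ divides $\gcd(\gamma_1,\lambda\gamma_l)$ and $\beta$ divides $\gcd(\gamma_0,\lambda\gamma_l)$. By \eqref{eq:typical}, both are at most $12D^2L^2$.

Proposition \ref{prop:pair} and \eqref{eq:small} now give:
$$0<\frac{R_1}\kappa-\lambda\gamma_l<2\beta Db+(\alpha Da)^2\le C\,\frac N{\log N},$$
where $C$ depends only on $D$ and $L$. For large $N$ this implies condition (4), which was excluded.
\end{proof}

\begin{rem}
The sequence $(6,22,17)$ has $\mu=-37/5$, and so lies in the band left undecided by Theorem \ref{thm:char}. We do not have an exact criterion inside this band.
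\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:density} is not uniform in $p$. Whether the polynomial semigroups have density zero among all planar semigroups, with no restriction on the embedding dimension, is left open.
\end{rem}

\end{document}
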